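\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\IDA}{\mathrm{IDA}}
\newcommand{\VDA}{\mathrm{VDA}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}
\title[The Hu--Virtanen conjectures]{The Hu--Virtanen conjectures for Hankel operators on Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle two conjectures of Hu and Virtanen on Hankel operators $H_f:F^p(\varphi)\to L^q(\varphi)$, where the Levi form of $\varphi$ is comparable to the Euclidean metric of $\Cn$. For every such weight, the IDA condition characterizes boundedness if and only if $q\ge1$, and the Berger--Coburn phenomenon occurs if and only if $q\ge\min\{p,1\}$. The characterization needs no convexity, and it extends to infinite exponents and to doubling weights. For $q<1$ we show that no local condition on the symbol characterizes boundedness. When $p,q<1$ we characterize boundedness and compactness by a test on reproducing kernels.
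\medskip

\noindent\textbf{MSC(2020):} Primary 47B35; Secondary 32A25, 32A37, 32W05\\
\textbf{Keywords:} Fock space, Hankel operator, IDA, Berger--Coburn phenomenon, $\db$-equation, small exponents
\end{abstract}

\maketitle

\section{Introduction}
Let $\varphi\in C^2(\Cn)$ be real valued and satisfy
\begin{equation}\label{levi}
 \im\partial\db\varphi\simeq\omega_0:=\im\partial\db|z|^2 .
\end{equation}
For $0<p\le\infty$, let $L^p(\varphi)$ be the space of functions $u$ with $\|u\|_{p,\varphi}=\|ue^{-\varphi}\|_{L^p}<\infty$, where $L^p$ refers to Lebesgue measure $dv$. Its subspace of entire functions is the Fock space $F^p(\varphi)$. We write $K$ for the reproducing kernel of $F^2(\varphi)$ and
$$
 Pu(z)=\int_{\Cn}K(z,w)u(w)e^{-2\varphi(w)}dv(w).
$$
Let $\Gamma$ be the linear span of the functions $K_z=K(\cdot,z)$, and let $\cS$ be the class of measurable $f$ with $f\Gamma\subset L^1(\varphi)$. The Toeplitz and Hankel operators with symbol $f\in\cS$ are
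$$
 T_fg=P(fg),\qquad H_fg=fg-P(fg)\qquad(g\in\Gamma).
$$
An operator on $\Gamma$ is called bounded (compact) from $F^p(\varphi)$ to $L^q(\varphi)$ if it maps $\Gamma_p=\{g\in\Gamma:\|g\|_{p,\varphi}\le1\}$ to a bounded (relatively compact) subset of $L^q(\varphi)$. Its norm is the corresponding supremum over $\Gamma_p$. For $p<\infty$ these are the usual notions, since $\Gamma$ is dense in $F^p(\varphi)$ by \cite[Proposition~2.5]{HV20}.

Building on work of Luecking \cite{Lu92} on the Bergman space, Hu and Virtanen \cite{HV} described the bounded and the compact Hankel operators, for $q\ge 1$, by the integral distance of the symbol to holomorphic functions (IDA). They also extended the theorem of Berger and Coburn \cite{BC87} that, for bounded $f$, the operators $H_f$ and $H_{\bar f}$ are compact together. Their proofs need the \emph{real} Hessian of $\varphi$ to be comparable to the identity. They conjectured that the boundedness criterion \cite[Conjecture~1]{HV} and the Berger--Coburn theorem \cite[Conjecture~2]{HV} hold under \eqref{levi} alone and for all $0<p,q<\infty$. We determine exactly when each conjecture is true.

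\subsection{Main results}
For $0<q\le\infty$, let $M_{q,r}(f)(z)$ be the $L^q$ norm of $f$ with respect to normalized Lebesgue measure on the ball $B(z,r)$. Put
$$
 G_{q,r}(f)(z)=\inf\{M_{q,r}(f-h)(z):h\in H(B(z,r))\},
$$
where $H(\Omega)$ denotes the holomorphic functions on $\Omega$. The space $\IDA^{s,q}$ is defined by $\|f\|_{\IDA^{s,q}}=\|G_{q,1}(f)\|_{L^s}<\infty$, and $\VDA^q$ consists of those $f\in\IDA^{\infty,q}$ for which $G_{q,1}(f)$ vanishes at infinity. Throughout, operators act from $F^p(\varphi)$ to $L^q(\varphi)$, and
$$
 \frac1s=\max\Big\{\frac1q-\frac1p,\,0\Big\}.
$$
We also consider multiplication by $f$ modulo entire functions. Its norm is
$$
 D(f)=\sup_{g\in\Gamma_p}\ \inf_{h\in H(\Cn)}\|fg-h\|_{q,\varphi}.
$$

\begin{theorem}\label{main1}
Assume \eqref{levi} and let $0<p,q\le\infty$.

{\rm(a)} For every measurable $f$ we have $D(f)\simeq\|f\|_{\IDA^{s,q}}$.

{\rm(b)} If $q\ge1$ and $f\in\cS$, then $\|H_f\|\simeq\|f\|_{\IDA^{s,q}}$. For $p\le q$, $H_f$ is compact if and only if $f\in\VDA^q$. For $q<p$, it is compact whenever it is bounded.

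{\rm(c)} If $q<1$ and $f\in\cS$, then
$$
 C^{-1}\|f\|_{\IDA^{s,q}}\le\|H_f\|\le C\|f\|_{\IDA^{s,1}}.
$$
If moreover $f\in\IDA^{s,q}$, and $f=f_1+f_2$ is the decomposition in \eqref{cell} with $t=q$, then $f_2\in\cS$ and $\|H_f\|\simeq\|f\|_{\IDA^{s,q}}+\|T_{f_2}\|$.
\end{theorem}

Part (b) proves Conjecture~1 for $q\ge1$; the case $q=2$ was already noted in \cite{HV}. The closest earlier result is due to Liu, Wang and Zeng \cite{LWZ}. They introduce a class $\mathcal W^*$ of doubling weights on $\Cn$, which contains the weights \eqref{levi}. They prove an IDA criterion for $1\le p,q<\infty$ under the extra hypothesis that a regularization of $\varphi$ satisfies two-sided bounds on its real Hessian after a pluriharmonic function is subtracted. This hypothesis does not follow from \eqref{levi} (see Section~\ref{remarks}). Theorem~\ref{general} below removes it for the whole class $\mathcal W^*$.

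For $q<1$, the results of \cite{HV} cover bounded symbols and $p\le q$. The next theorem treats all symbols and all $p,q<1$. Here $k_z=e^{-\varphi(z)}K_z$.

\begin{theorem}\label{main2}
Assume \eqref{levi}, and let $0<p,q<1$ and $f\in\cS$.

{\rm(a)} If $p\le q$, then $\|H_f\|\simeq\sup_z\|H_fk_z\|_{q,\varphi}$. A bounded $H_f$ is compact if and only if $\sup_z\|\one_{\Cn\setminus B(0,R)}H_fk_z\|_{q,\varphi}\to0$ as $R\to\infty$.

{\rm(b)} If $q<p$, then $H_f$ is bounded if and only if it is compact, if and only if there is $W\in L^s$ such that
\begin{equation}\label{test}
 \|\one_EH_fk_z\|_{q,\varphi}\le\|\one_EW\|_{L^s}\quad\text{for all $z\in\Cn$ and all measurable $E$.}
\end{equation}
Moreover, $\|H_f\|\simeq\inf\|W\|_{L^s}$.
\end{theorem}

These conditions are not local in $f$, and this cannot be avoided. The reason is that for $q<1$ Hankel operators can imitate arbitrary matrices.

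\begin{theorem}\label{main3}
Assume \eqref{levi}, and let $0<q<1$, $0<p\le\infty$ and $r>0$. Let $A_1,A_2,\dots$ be any finite square matrices. Then there are continuous symbols $f^+,f^-\in\cS$, with $f^\pm$ supported in $\{\pm\IM z_1>r\}$, such that:
\begin{itemize}
\item[(i)] $f^\pm\in\IDA^{s,t}\cap\VDA^t$ for all $t<1$, and $f^\pm$ vanish at infinity if $q<p$;
\item[(ii)] $H_{f^\pm}$ is bounded if and only if $(\|A_j\|_{\ell^p\to\ell^q})_j\in\ell^s$;
\item[(iii)] $H_{\overline{f^\pm}}$ is bounded if and only if $(\|A_j^*\|_{\ell^p\to\ell^q})_j\in\ell^s$;
\item[(iv)] $H_{f^+-f^-}$ is compact.
\end{itemize}
\end{theorem}

\begin{corollary}\label{nonlocal}
Assume \eqref{levi}, and let $0<q<1$ and $0<p\le\infty$. Some $f\in\cS$ belongs to $\IDA^{s,t}$ for all $t<1$ and has $H_f$ unbounded. In particular, Conjecture~1 fails. More generally, there are no $r>0$ and nonnegative functionals $\Psi_z$ such that, for $f\in\cS$, the operator $H_f$ is bounded exactly when $z\mapsto\Psi_z(f|_{B(z,r)})$ has a majorant in $L^s$.
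\end{corollary}

Our last theorem settles Conjecture~2.

\begin{theorem}\label{main4}
Assume \eqref{levi} and let $0<p,q<\infty$.

{\rm(a)} If $q\ge\min\{p,1\}$ and $f\in L^\infty$, then $H_f$ is compact if and only if $H_{\bar f}$ is compact. For $p\le q$, both are equivalent to $f\in\VDA^q$.

{\rm(b)} If $q<\min\{p,1\}$, there is a continuous $f$ vanishing at infinity such that $H_f$ is compact and $H_{\bar f}$ is unbounded.
\end{theorem}

Thus the range of exponents in \cite[Theorem~1.2]{HV} cannot be enlarged, even for the Gaussian weight. The Berger--Coburn phenomenon was known to fail for small Schatten classes and approximation ideals; see \cite{HVBC,LWX} and the work of Xia cited there. In (b) it fails for compactness itself.

\subsection{Approach}
Convexity enters \cite{HV} and \cite{LWZ} through the Berndtsson--Andersson formula for solutions of the $\db$-equation. We use no such formula. For each point $z$ we apply H\"ormander's theorem with a weight perturbed by a small multiple of the distance to $z$, and we show that $I-P$ sends all these solutions to the same function. This gives a pointwise bound, which can be summed with any exponent. Perturbed weights are a familiar source of decay estimates \cite{Be97,Ch91,De98}, and for $n=1$ weighted $L^p$ estimates without convexity go back to Christ \cite{Ch91}. The decomposition of the symbol and the use of random signs follow \cite{Lu92,HV}.

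Theorem~\ref{main2}(b) adapts the factorization method of Nikishin and Pisier; see \cite{Pi86}. Theorem~\ref{main3} rests on two facts. Toeplitz operators with compactly supported symbols approximate finite rank operators, as in \cite{BC94,Is13}, and approximate identities tend to zero in $L^q$ when $q<1$. We prove a form of this approximation that is uniform under translation, which is what allows us to keep the symbols bounded.

Sections~\ref{prelim} and~\ref{ida} contain the tools, and Sections~\ref{s1}--\ref{s4} prove the four theorems in order. Constants $C$ may depend on the weight, the exponents and fixed radii, but not on the functions or points involved.

\section{Preliminaries}\label{prelim}

\subsection{Weights and kernels}
In Sections~\ref{prelim}--\ref{s1} we work in the class $\mathcal W^*$ of \cite{LWZ}. Let $\rho>0$ be a Borel function and put $B^r(z)=B(z,r\rho(z))$. Suppose that $c_0^{-1}\le\rho(w)/\rho(z)\le c_0$ for $w\in B^1(z)$, and that $d\mu=\rho^{-2n}dv$ is a doubling measure. A plurisubharmonic $\varphi$ belongs to $\mathcal W^*$, with scale $\rho$, if there is $\widetilde\varphi\in C^2(\Cn)$ with
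$$
 \sup|\varphi-\widetilde\varphi|<\infty,\qquad \im\partial\db\widetilde\varphi\simeq\rho^{-2}\omega_0 .
$$
Let $d$ be the distance given by the length element $|dz|/\rho(z)$. From now on $M_{t,r}$ and $G_{t,r}$ are formed with the balls $B^r(z)$. Under \eqref{levi} we take $\rho\equiv1$ and $c_0=1$, so that $\mu=v$ and $d(z,w)=|z-w|$.

We use the following known facts.
\begin{itemize}
\item[(F1)] If $w\in B^r(z)$, then $\rho(w)\simeq\rho(z)$ and $d(z,w)\le C$, with constants depending on $r$. Also $d(0,z)\to\infty$ as $z\to\infty$, and for all $\alpha\in\mathbb R$ and $\eps>0$,
$$\int_{\Cn}\rho(w)^\alpha e^{-\eps d(z,w)}d\mu(w)\le C\rho(z)^\alpha.$$
\item[(F2)] For each $\kappa>0$ there is a $\kappa$-lattice. This is a sequence of points $a$ such that the balls $B^\kappa(a)$ cover $\Cn$ and, for each $R$, the balls $B^R(a)$ have bounded overlap.
\item[(F3)] For each $r>0$ and each $z$ there is $\Phi_z\in H(B^r(z))$ with $|\varphi-\RE\Phi_z|\le C_r$ on $B^r(z)$.
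\item[(F4)] There are $\theta>0$ and $0<r_0\le1$ such that the quantity
$$|K(z,w)|\rho(z)^n\rho(w)^ne^{-\varphi(z)-\varphi(w)}$$
is at most $Ce^{-2\theta d(z,w)}$ for all $z,w$, and at least $C^{-1}$ for $w\in B^{r_0}(z)$.
\end{itemize}
Under \eqref{levi}, (F1) and (F2) are elementary, and (F3) and (F4) are in \cite{Ch91,De98,SV12}. For $\mathcal W^*$, see \cite[Theorem~1.2 and Section~2]{LWZ}. The theorems of the introduction therefore do not depend on \cite{LWZ}.

Restricting the integral in (F1) to $B^1(w)$ gives $(\rho(w)/\rho(z))^\alpha\le Ce^{\eps d(z,w)}$. Hence $k_z=\rho(z)^{2n}e^{-\varphi(z)}K_z$ satisfies
\begin{equation}\label{kernel}
 |k_z|e^{-\varphi}\le Ce^{-\theta d(z,\cdot)}\ \text{ on }\Cn,\qquad |k_z|e^{-\varphi}\ge C^{-1}\ \text{ on }B^{r_0}(z),
\end{equation}
and
\begin{equation}\label{proj}
 |Pu(z)|e^{-\varphi(z)}\le C\int_{\Cn}e^{-\theta d(z,w)}|u(w)|e^{-\varphi(w)}d\mu(w).
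\end{equation}
In particular, $P$ maps $L^1(\varphi)$ boundedly into $F^1(\varphi)$. By (F3), for $0<t\le\infty$ and $r>0$,
\begin{equation}\label{submean}
 |h(z)|e^{-\varphi(z)}\le CM_{t,r}(he^{-\varphi})(z)\qquad(h\in H(\Cn)).
\end{equation}

\subsection{Lattices and local norms}
Every $\kappa$-lattice carries a partition of unity $\psi_a\in C_c^\infty(B^{2\kappa}(a))$ with $\psi_a\ge0$ and $\rho|\nabla\psi_a|+\rho^2|\nabla^2\psi_a|\le C$. It is obtained by dividing rescaled bump functions by their sum.

Fix $\delta=r_0/(1+c_0)$ and a $\delta$-lattice $\Lambda$. For a function $u$ on $\Cn$ and a sequence $x$ on $\Lambda$, define
$$
 [u]_t(a)=M_{t,\delta}(ue^{-\varphi})(a),\qquad \cE x(a)=\sum_{b\in\Lambda}e^{-\eps d(a,b)}|x(b)|\qquad(a\in\Lambda).
$$
The number $\eps\in(0,\theta/2)$ will be fixed in the next subsection. Note that $[u]_t$ increases with $t$. For $0<t\le\infty$ and $\alpha\in\mathbb R$,
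\begin{equation}\label{seq}
 \|u\|_{t,\varphi}\simeq\|\rho^{2n/t}[u]_t\|_{\ell^t},\qquad \|\rho^\alpha\cE x\|_{\ell^t}\le C\|\rho^\alpha x\|_{\ell^t}.
\end{equation}
The first relation follows from (F1) and (F2). For the second, the same facts show that every positive power of the entries $(\rho(a)/\rho(b))^\alpha e^{-\eps d(a,b)}$ has bounded row and column sums. One then uses Schur's test if $t\ge1$, and the subadditivity of $|\cdot|^t$ if $t<1$. By \eqref{kernel}--\eqref{submean},
\begin{equation}\label{three}
 \Big[\sum_ax(a)k_a\Big]_\infty\le C\cE x,\qquad [Pu]_\infty\le C\cE[u]_1,\qquad [h]_\infty\le C\cE[h]_t
\end{equation}
for entire $h$. In particular, $\|h\|_{t,\varphi}\simeq\|\rho^{2n/t}[h]_\infty\|_{\ell^t}$.

We will also average over independent random signs. If $\|\cdot\|$ is a quasi-seminorm and $q<\infty$, then
\begin{equation}\label{signs}
 \max_i\|x_i\|^q\le C\,\mathbb E\Big\|\sum_j\pm x_j\Big\|^q
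\end{equation}
for finite sums, because reversing the $i$th sign changes the sum by $\pm2x_i$.

\subsection{A pointwise estimate for the $\db$-equation}
We use H\"ormander's theorem \cite[Lemma~4.4.1]{Ho} in the following form. There is $c>0$ such that, if $\psi\in C^2(\Cn)$ is real and $\rho^2|\nabla^2\psi|\le c$, then for each $\db$-closed $(0,1)$-form $\omega$ the equation $\db u=\omega$ has a solution with
\begin{equation}\label{horm}
 \|u\|_{2,\varphi+\psi}\le C\|\rho\,\omega\|_{2,\varphi+\psi},
\end{equation}
provided the right side is finite. Indeed, $\im\partial\db(\widetilde\varphi+\psi)\ge C^{-1}\rho^{-2}\omega_0$. We also need the interior estimate
\begin{equation}\label{interior}
 \sup_{B(z,R/2)}|u|\le CR^{-n}\|u\|_{L^2(B(z,R))}+CR\sup_{B(z,R)}|\db u|
\end{equation}
for smooth $u$. It follows from the Bochner--Martinelli formula applied to $u$ times a cutoff function.

With the partition of unity of $\Lambda$, put $\tau_z=\sum_ad(z,a)\psi_a$. If $\psi_a(w)\ne0$, then $|d(z,a)-d(z,w)|\le C$. Since $\sum\psi_a=1$, it follows that
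$$
 |\tau_z-d(z,\cdot)|+\rho|\nabla\tau_z|+\rho^2|\nabla^2\tau_z|\le C.
$$
Choose a smooth $\vartheta$ on $[0,\infty)$ with $\vartheta(x)\le x$, with $\vartheta(x)=x$ for $x\le2$, and constant for $x\ge3$. Fix $\eps\in(0,\theta/2)$ so small that \eqref{horm} applies to all the functions
$$
 2\eps\tau_z\quad(z\in\Cn),\qquad \psi^R=2\eps R\,\vartheta(\tau_0/R)\quad(R\ge1).
$$
Let $\cL=L^2(\varphi+2\eps\tau_0)$. As a set, $\cL=L^2(\varphi+2\eps\tau_z)$ for every $z$.

\begin{lemma}\label{reproduce}
The integral operator $P$ is a bounded projection of $\cL$ onto $\cL\cap H(\Cn)$.
\end{lemma}

\begin{proof}
Since $2\eps<\theta$, boundedness follows from \eqref{proj}, (F1) and Schur's test. The subspace $L^2(\varphi)$ is dense in $\cL$, so the range of $P$ lies in the closed subspace $\cL\cap H(\Cn)$. It remains to show that $F^2(\varphi)$ is dense in this subspace.

Let $h\in\cL$ be entire. Take a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_R=\chi(\tau_0/R)$. This function has compact support, on which $\psi^R=2\eps\tau_0$, and $\rho|\db\chi_R|\le C/R$. By \eqref{horm} there is $u_R$ with $\db u_R=h\db\chi_R$ and
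$$
 \|u_R\|_{\cL}\le\|u_R\|_{2,\varphi+\psi^R}\le CR^{-1}\|h\|_{\cL}.
$$
Since $\psi^R$ is bounded, $\chi_Rh-u_R\in F^2(\varphi)$. These functions tend to $h$ in $\cL$ as $R\to\infty$.
\end{proof}

\begin{proposition}\label{dbar}
Let $\omega$ be a smooth $\db$-closed $(0,1)$-form with $\rho|\omega|e^{-\varphi}$ bounded. There is a smooth function $S\omega$, depending linearly on $\omega$, such that $\db S\omega=\omega$, $PS\omega=0$, and
\begin{equation}\label{pointwise}
 |S\omega(z)|e^{-\varphi(z)}\le C\sup_{w\in\Cn}e^{-\eps d(z,w)}\rho(w)|\omega(w)|e^{-\varphi(w)}\qquad(z\in\Cn).
\end{equation}
\end{proposition}

\begin{proof}
Denote the supremum by $m(z)$. By \eqref{horm} and (F1), for each $z$ there is a solution of $\db u_z=\omega$, necessarily smooth, with
$$
 \|u_z\|_{2,\varphi+2\eps\tau_z}\le Cm(z)\Big(\int_{\Cn} e^{-2\eps d(z,w)}dv(w)\Big)^{1/2}\le C\rho(z)^nm(z).
$$
Two solutions in $\cL$ differ by an entire function in $\cL$. By Lemma~\ref{reproduce}, the function $S\omega=u-Pu$ is therefore the same for all solutions $u\in\cL$. It is linear in $\omega$, solves the equation, and is annihilated by $P$.

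To estimate $S\omega$ at $z$, use the solution $u_z$. Applying \eqref{interior} to $u_ze^{-\Phi_z}$ on $B^1(z)$ gives $|u_z(z)|e^{-\varphi(z)}\le Cm(z)$. By \eqref{proj}, the Cauchy--Schwarz inequality and (F1),
$$
 |Pu_z(z)|e^{-\varphi(z)}\le C\|u_z\|_{2,\varphi+2\eps\tau_z}\Big(\int_{\Cn}\rho^{-2n}e^{-2(\theta-2\eps)d(z,\cdot)}d\mu\Big)^{1/2}\le Cm(z).
$$
Adding the two bounds proves \eqref{pointwise}.
\end{proof}

\section{The space IDA}\label{ida}
We need the decomposition of \cite{Lu92} and \cite[Lemma~3.6]{HV}, and the independence of the radius, for all exponents $0<t\le\infty$. Put $c_1=5c_0^2$.

\begin{lemma}\label{decomp}
Let $0<r\le1$ and $\kappa=r/c_1^2$. Every $f\in L^t_{\rm loc}$ can be written as $f=f_1+f_2$ with $f_1\in C^\infty(\Cn)$ and
$$
 r\rho|\db f_1|+M_{t,\kappa}(f_2)\le CG_{t,r}(f),\qquad |f_1|+r\rho|\nabla f_1|\le CM_{t,r}(f).
$$
If $\rho\equiv1$, this holds for all $r>0$, with $\kappa=r/25$ and $C$ independent of $r$.
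\end{lemma}

\begin{proof}
Take a $\kappa$-lattice with its partition of unity. Let $h_a\in H(B^{c_1\kappa}(a))$ attain the infimum defining $G_{t,c_1\kappa}(f)(a)$; it exists by Montel's theorem and Fatou's lemma. Set $f_1=\sum_a\psi_ah_a$.

Fix $z$. Only boundedly many balls $B^{2\kappa}(a)$ meet $B^\kappa(z)$. For each of them $c_0^{-2}\le\rho(a)/\rho(z)\le c_0^2$, and so $B^\kappa(z)\subset B^{c_1\kappa}(a)\subset B^r(z)$. Hence
$$
 M_{t,\kappa}(f-h_a)(z)\le CG_{t,r}(f)(z),\qquad M_{t,\kappa}(h_a)(z)\le CM_{t,r}(f)(z).
$$
The first bound controls $f_2=\sum\psi_a(f-h_a)$. By subharmonicity it also gives $|h_a(z)-h_b(z)|\le CG_{t,r}(f)(z)$ for any two such points $a,b$. This controls $\db f_1(z)=\sum_a(h_a(z)-h_b(z))\db\psi_a(z)$. The second bound and Cauchy's estimates control $f_1(z)$ and $\nabla f_1(z)$. For the last assertion, apply the case $r=1$ to $f(r\,\cdot)$.
\end{proof}

Put $\beta=2n(1/q-1/p)$ and
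$$
 N_t(f)=\|\rho^\beta G_{t,1}(f)\|_{L^s(d\mu)},\qquad \gamma_t(a)=G_{t,r_0}(f)(a)\quad(a\in\Lambda).
$$
When $\rho\equiv1$ we have $N_t(f)=\|f\|_{\IDA^{s,t}}$. If $z\in B^\delta(a)$, then $B^\delta(z)\subset B^{r_0}(a)$, and so
\begin{equation}\label{small}
 G_{t,\delta}(f)(z)\le C\gamma_t(a).
\end{equation}
Thus Lemma~\ref{decomp} with $r=\delta$ gives a decomposition
\begin{equation}\label{cell}
 f=f_1+f_2,\qquad \sup_{B^\delta(a)}\rho|\db f_1|+M_{t,\delta}(f_2)(a)\le C\gamma_t(a)\quad(a\in\Lambda).
\end{equation}

\begin{lemma}\label{radius}
For $f\in L^t_{\rm loc}$ and $r>0$,
$$
 N_t(f)\simeq\|\rho^\beta G_{t,r}(f)\|_{L^s(d\mu)}\simeq\|\rho^\beta\gamma_t\|_{\ell^s}.
$$
Moreover, $\rho^\beta G_{t,r}(f)$ vanishes at infinity if and only if $\rho^\beta\gamma_t$ does.
\end{lemma}

\begin{proof}
Fix $R>0$ and $z$. Put $r'=\min\{r,1\}/(2c_0)$ and $m=\sup_{B^{2R}(z)}G_{t,r'}(f)$, and decompose $f$ with radius $r'$. Then $\rho(z)|\db f_1|\le Cm$ on $B^{2R}(z)$, and a finite covering gives $M_{t,R}(f_2)(z)\le Cm$. H\"ormander's theorem on the ball $B^{2R}(z)$ provides $u$ with $\db u=\db f_1$ and $M_{2,2R}(u)(z)\le Cm$. By \eqref{interior}, $|u|\le Cm$ on $B^R(z)$. As $f_1-u$ is holomorphic, $G_{t,R}(f)(z)\le Cm$.

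If $\zeta\in B^{r'}(w)$, then $B^{r'}(w)\subset B^r(\zeta)$, so $G_{t,r'}(f)(w)\le CG_{t,r}(f)(\zeta)$. Therefore, for some $R'$ independent of $z$,
$$
 \rho(z)^\beta G_{t,R}(f)(z)\le C\|\rho^\beta G_{t,r}(f)\|_{L^s(B^{R'}(z),d\mu)}.
$$
Taking $L^s(d\mu)$ norms shows that all radii give equivalent norms. Taking $R=r_0$ and $\ell^s$ norms over $\Lambda$ bounds $\|\rho^\beta\gamma_t\|_{\ell^s}$, and \eqref{small} gives the reverse bound. The same two inequalities prove the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{s1}
We prove the following statement, whose case $\rho\equiv1$ contains Theorem~\ref{main1}.

\begin{theorem}\label{general}
Let $\varphi\in\mathcal W^*$, $0<p,q\le\infty$ and $q^*=\max\{q,1\}$.

{\rm(a)} $D(f)\simeq N_q(f)$ for every measurable $f$.

{\rm(b)} If $f\in\cS$, then $C^{-1}N_q(f)\le\|H_f\|\le CN_{q^*}(f)$. If also $N_q(f)<\infty$ and $f_2$ is given by \eqref{cell} with $t=q$, then $f_2\in\cS$ and $\|H_f\|\simeq N_q(f)+\|T_{f_2}\|$.

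{\rm(c)} Let $f\in\cS$ and $N_{q^*}(f)<\infty$. If $q<p$, or if $\rho^\beta G_{q^*,1}(f)$ vanishes at infinity, then $H_f$ is compact.

{\rm(d)} If $f\in\cS$ and $H_f$ is compact, then $\rho^\beta G_{q,1}(f)$ vanishes at infinity.
\end{theorem}

\begin{proof}
\emph{Step 1: the lower bounds.}
Suppose that $D(f)<\infty$. Testing on the functions $k_a$ and using \eqref{kernel}, we see that $f\in L^q_{\rm loc}$. For $a\in\Lambda$ put $g_a=\rho(a)^{-2n/p}k_a$ and
$$
 \|u\|_{(a)}=\inf\{\|(u-h)e^{-\varphi}\|_{L^q(B^{r_0}(a))}:h\in H(B^{r_0}(a))\}.
$$
On $B^{r_0}(a)$ we have $|f-h/k_a|\le C|fk_a-h|e^{-\varphi}$. Hence
\begin{equation}\label{lower}
 \rho(a)^\beta\gamma_q(a)\le C\|fg_a\|_{(a)}.
\end{equation}
Let $\lambda$ be a finitely supported sequence and $g=\sum\pm\lambda_ag_a$. By \eqref{seq} and \eqref{three}, $\|g\|_{p,\varphi}\le C\|\lambda\|_{\ell^p}$. By bounded overlap,
$$
 \big\|(\|fg\|_{(a)})_a\big\|_{\ell^q}\le CD(f)\|\lambda\|_{\ell^p}.
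$$
If $p\le q$, a sum with one term gives $\|\rho^\beta\gamma_q\|_{\ell^\infty}\le CD(f)$. If $q<p$, we take $q$th powers, average over the signs, and use \eqref{signs} and \eqref{lower} to get
$$
 \|\lambda\rho^\beta\gamma_q\|_{\ell^q}\le CD(f)\|\lambda\|_{\ell^p}.
$$
The converse of H\"older's inequality gives $\|\rho^\beta\gamma_q\|_{\ell^s}\le CD(f)$. In both cases $N_q(f)\le CD(f)$ by Lemma~\ref{radius}. For $f\in\cS$ we also have $D(f)\le\|H_f\|$, because $P(fg)$ is entire.

\smallskip
\emph{Step 2: the upper bound in {\rm(a)}.}
Let $t\in\{q,q^*\}$, suppose that $N_t(f)<\infty$, and decompose $f$ as in \eqref{cell}. For $g\in\Gamma$ put $x_g=\gamma_t[g]_\infty$. Since $x_g\le C_{f,g}\,\rho^{-\beta}e^{-\theta d(0,\cdot)}$, we have
\begin{equation}\label{decay}
 \rho^\alpha\cE x_g\in\ell^1\qquad\text{for every }\alpha\in\mathbb R.
\end{equation}
In particular, Proposition~\ref{dbar} applies to $g\db f_1$. Define
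$$
 L_fg=f_2g+S(g\db f_1).
$$
Then $fg-L_fg$ is entire. By \eqref{cell} and \eqref{pointwise},
\begin{equation}\label{pieces}
 [f_2g]_t\le Cx_g,\qquad [S(g\db f_1)]_\infty\le C\cE x_g .
\end{equation}
Now \eqref{seq}, H\"older's inequality and Lemma~\ref{radius} give
\begin{equation}\label{upper}
 \|L_fg\|_{q,\varphi}\le C\big\|\rho^\beta\gamma_t\cdot\rho^{2n/p}[g]_\infty\big\|_{\ell^q}\le CN_t(f)\|g\|_{p,\varphi}.
\end{equation}
Taking $t=q$ completes the proof of (a).

\smallskip
\emph{Step 3: proof of {\rm(b)}.}
In the setting of Step~2, assume also that $f\in\cS$, and let $h=fg-L_fg$. Since $fg\in L^1(\varphi)$, \eqref{decay} and \eqref{pieces} show that $\rho^{2n}[h]_{\min\{t,1\}}\in\ell^1$. By \eqref{three} and \eqref{seq}, $\rho^{2n}[h]_\infty\in\ell^1$. Thus $h\in F^1(\varphi)$ and $|h|e^{-\varphi}\le C_h\rho^{-2n}$. The latter bound gives $h\in\cL$, so $Ph=h$.

The function $S(g\db f_1)$ also lies in $L^1(\varphi)$, and $P$ annihilates it. Hence $f_2g\in L^1(\varphi)$ and $P(fg)=h+P(f_2g)$. In other words, $f_2\in\cS$ and
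\begin{equation}\label{identity}
 H_f=L_f-T_{f_2}\qquad\text{on }\Gamma.
\end{equation}
For $t=q$, this identity, \eqref{upper} and Step~1 give $\|H_f\|\simeq N_q(f)+\|T_{f_2}\|$. For $t=q^*\ge1$, \eqref{three} and \eqref{pieces} give $[T_{f_2}g]_\infty\le C\cE x_g$. Therefore
\begin{equation}\label{hankel}
 [H_fg]_q\le C\cE x_g,\qquad \|H_fg\|_{q,\varphi}\le C\big\|\rho^\beta\gamma_{q^*}\cdot\rho^{2n/p}[g]_\infty\big\|_{\ell^q},
\end{equation}
and so $\|H_f\|\le CN_{q^*}(f)$.

\smallskip
\emph{Step 4: compactness.}
Under either hypothesis of (c), the tails of $\rho^\beta\gamma_{q^*}$ tend to zero in $\ell^s$. Any sequence in $\Gamma_p$ has a locally uniformly convergent subsequence $(g^{(m)})$. Apply \eqref{hankel} to $g^{(m)}-g^{(l)}$. The terms outside a large finite subset of $\Lambda$ contribute uniformly little, by H\"older's inequality. The remaining terms tend to zero as $m,l\to\infty$. Thus $(H_fg^{(m)})$ is a Cauchy sequence, which proves (c).

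Suppose that $H_f$ is compact. Each $u\in H_f\Gamma$ satisfies $\|\one_{\Cn\setminus B(0,R)}u\|_{q,\varphi}\to0$ as $R\to\infty$; for $q=\infty$ this follows from Step~1, \eqref{hankel} and \eqref{decay}. The convergence is uniform on the relatively compact set $\{H_fg_a:a\in\Lambda\}$. By \eqref{lower},
$$
 \rho(a)^\beta\gamma_q(a)\le C\|\one_{B^{r_0}(a)}H_fg_a\|_{q,\varphi}\to0\qquad(a\to\infty).
$$
Lemma~\ref{radius} now gives (d).
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{s2}
In Sections~\ref{s2}--\ref{s4}, $\varphi$ satisfies \eqref{levi} and $\rho\equiv1$.

\begin{lemma}\label{tight}
Let $q<\infty$ and let $H_f$ be bounded. Then $H_f$ is compact if and only if $\|\one_{\Cn\setminus B(0,R)}H_f\|\to0$ as $R\to\infty$. This always holds if $q<\min\{p,1\}$.
\end{lemma}

\begin{proof}
We know that $f\in L^q_{\rm loc}$. As $g$ ranges over $\Gamma_p$, the entire functions $g$ and $P(fg)=fg-H_fg$ are bounded in $L^q$ of every ball, so they form normal families. Hence $\one_{B(0,R)}H_f$ is compact for every $R$. This proves that the condition is sufficient. It is necessary because compact subsets of $L^q$ have uniformly small tails.

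If the condition fails, there are $\eta>0$, disjoint annuli $E_m$ and functions $g_m\in\Gamma_p$ with $\|\one_{E_m}H_fg_m\|_{q,\varphi}\ge\eta$. By \eqref{signs}, for every $N$,
$$
 N\eta^q\le C\,\mathbb E\Big\|H_f\sum_{m=1}^N\pm g_m\Big\|_{q,\varphi}^q\le C\|H_f\|^qN^{q/\min\{p,1\}}.
$$
This forces $q\ge\min\{p,1\}$.
\end{proof}

\subsection{The case $p\le q<1$}
We begin with two estimates valid for all $p$. Put $u_w=|H_fk_w|e^{-\varphi}$ and $U_a=\sup_{w\in B(a,\delta)}u_w$ for $a\in\Lambda$. For $g\in\Gamma$, inserting $g=Pg$ in the definition of $H_f$ gives
$$
 H_fg(\xi)=\int_{\Cn}g(w)\,H_fK_w(\xi)\,e^{-2\varphi(w)}dv(w).
$$
Fubini's theorem applies here because $ge^{-\varphi}$ is bounded and $fK_\xi\in L^1(\varphi)$. Also, the function
$$
 w\mapsto\overline{H_fK_w(\xi)}=\overline{f(\xi)}K_\xi(w)-P(\bar fK_\xi)(w)
$$
is entire, so \eqref{submean} applies to it. We obtain
\begin{equation}\label{atoms}
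 |H_fg|e^{-\varphi}\le C\sum_{a\in\Lambda}[g]_\infty(a)U_a,\qquad U_a^q\le C\int_{B(a,2\delta)}u_w^q\,dv(w).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main2}{\rm(a)}]
Since $q<1$ and $\ell^p\subset\ell^q$, \eqref{atoms} gives
$$
 \|\one_EH_f\|\le C\sup_w\|\one_EH_fk_w\|_{q,\varphi}
$$
for every measurable $E$, with $C$ independent of $E$. The reverse inequality holds because $\|k_w\|_{p,\varphi}\le C$. Take $E=\Cn$ for boundedness. For compactness, take $E=\Cn\setminus B(0,R)$ and use Lemma~\ref{tight}.
\end{proof}

\subsection{The case $q<p<1$}
The sufficiency argument uses the summation of weak type estimates from \cite{STW}. The necessity argument is a version of Pisier's factorization theorem \cite{Pi86}. We include both proofs.

\begin{proof}[Proof of Theorem~\ref{main2}{\rm(b)}]
Boundedness and compactness are equivalent by Lemma~\ref{tight}. Note that $q/s=1-q/p$.

Suppose that \eqref{test} holds. After enlarging $|W|$ slightly and rescaling $f$, we may assume that $W>0$ and that $d\sigma=W^sdv$ is a probability measure. Put $Y_a=U_aW^{-s/q}$. By \eqref{atoms} and \eqref{test},
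$$\int_EY_a^q\,d\sigma\le C\sigma(E)^{1-q/p}.$$
Taking $E=\{Y_a>y\}$ gives $\sigma\{Y_a>y\}\le Cy^{-p}$. Let $g\in\Gamma_p$, $\lambda_a=[g]_\infty(a)$ and $Y=\sum\lambda_aY_a$. Since $p<1$,
$$
 \sigma\{Y>y\}\le\frac1y\sum_a\int\min\{\lambda_aY_a,y\}\,d\sigma\le\frac Cy\sum_a\lambda_a^p\int_0^yx^{-p}dx\le Cy^{-p}.
$$
Since $q<p$, \eqref{atoms} now gives $\|H_fg\|_{q,\varphi}^q\le C\int Y^qd\sigma\le C$.

Conversely, let $H_f$ be bounded and nonzero. Take finitely many points $z_i$ and numbers $t_i\ge0$. As $p<1$, we have $\|\sum\pm t_ik_{z_i}\|_{p,\varphi}^p\le C\sum t_i^p$. Applying \eqref{signs} at each point and integrating, we get
\begin{equation}\label{maximal}
 \int\max_i(t_iu_{z_i})^q\,dv\le C\|H_f\|^q\Big(\sum_it_i^p\Big)^{q/p}.
\end{equation}
Rescale $f$ so that $C\|H_f\|^q=1$. Starting from $F_0=0$, define
$$
 \Delta_m=\sup_{t\ge0,\ z\in\Cn}\Big\{\int\big((tu_z)^q-F_m\big)_+dv-t^p\Big\}\in[0,1].
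$$
Choose $(t_m,z_m)$ for which the expression in braces is at least $\Delta_m/2$, and put $F_{m+1}=\max\{F_m,(t_mu_{z_m})^q\}$. With $y_m=\sum_{i<m}t_i^p$, the construction and \eqref{maximal} give
$$
 y_m+\frac12\sum_{i<m}\Delta_i\le\int F_m\,dv\le y_m^{q/p}.
$$
Thus $y_m\le1$ and $\Delta_m\to0$. The increasing limit $F=\lim F_m$ therefore satisfies $\int F\,dv\le1$ and $\int((tu_z)^q-F)_+dv\le t^p$ for all $t$ and $z$. Consequently,
$$
 t^q\int_Eu_z^q\,dv\le\int_EF\,dv+t^p .
$$
Letting $t^p$ decrease to $\int_EF\,dv$, we obtain $\int_Eu_z^q\,dv\le2(\int_EF\,dv)^{q/s}$. This is \eqref{test} with $W=2^{1/q}F^{1/s}$, and $\|W\|_{L^s}\le2^{1/q}$.
\end{proof}

\section{Proof of Theorem~\ref{main3}}\label{s3}
Fix $0<q<1$ and $0<p\le\infty$. For $b\ge1$ and $m\in\N$, let $x_m=(mb,0,\dots,0)$. Define
$$
 J\lambda=\sum_m\lambda_mk_{x_m},\qquad Vg=\big(g(x_m)e^{-\varphi(x_m)}\big)_m .
$$
By \eqref{kernel} and \eqref{submean}, $J:\ell^t\to F^t(\varphi)$ and $V:F^t(\varphi)\to\ell^t$ are bounded for all $t$. The matrix $VJ$ has diagonal entries comparable to $1$, and its other entries are at most $Ce^{-\theta b|l-m|}$ in modulus. These constants do not depend on $b$. Fix $b$ so large that $VJ$ is invertible on $\ell^p$ and on $\ell^q$, by a Neumann series.

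\subsection{One matrix}
If $A=(A_{lm})$ is an $N\times N$ matrix and $\nu\in\N$, let $A^{[\nu]}$ be the infinite matrix with entry $A_{lm}$ at $(\nu+l,\nu+m)$ and zeros elsewhere. The point of the next lemma is that $C_*$ does not depend on $\nu$.

\begin{lemma}\label{block}
Let $A$ be an $N\times N$ matrix, $U$ a ball, $q\le t<1$ and $\eta>0$. Suppose that $\Omega=B(0,R)$ contains $\overline U$ and $x_1,\dots,x_N$. There is $C_*<\infty$ such that for every $\nu$ there is $f\in C_c(x_\nu+U)$ with $\|f\|_{L^\infty}\le C_*$, $\|f\|_{L^t}\le\eta$, and
$$
 \|H_fg-JA^{[\nu]}Vg\|_{q,\varphi}+\|H_{\bar f}g-J(A^*)^{[\nu]}Vg\|_{q,\varphi}\le\eta\sup_{x_\nu+\Omega}|g|e^{-\varphi}
$$
for all $g\in\Gamma$.
\end{lemma}

\begin{proof}
Let $\eta'>0$. In this proof $C$ may depend on $A$, $U$, $R$ and $t$, but not on $\nu$ or $\eta'$.

A holomorphic function on $\Omega\times\Omega$ that vanishes at $(\zeta,\bar\zeta)$ for all $\zeta\in U$ vanishes identically. Hence the evaluations at these points span a dense subspace of the dual of the Bergman space $A^2(\Omega\times\Omega)$. Each of these evaluations is a norm limit of functionals $\Theta\mapsto\int\phi(\xi)\Theta(\xi,\bar\xi)dv(\xi)$, where $\phi\in C_c^\infty(U)$ runs through an approximate identity at $\zeta$. Along it $\|\phi\|_{L^t}\to0$, because $t<1$.

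Approximate the evaluation at $(x_m,\bar x_l)$ in this way, and apply the result to $\Theta(\xi,\xi')=\tilde g(\xi)\overline{\tilde h(\bar\xi')}$. We obtain $\phi_{lm}\in C_c^\infty(U)$ with $\|\phi_{lm}\|_{L^t}\le\eta'$ and
\begin{equation}\label{runge}
 \Big|\tilde g(x_m)\overline{\tilde h(x_l)}-\int\phi_{lm}\,\tilde g\,\overline{\tilde h}\,dv\Big|\le\eta'\sup_\Omega|\tilde g|\,\sup_\Omega|\tilde h|
\end{equation}
for all bounded $\tilde g,\tilde h\in H(\Omega)$. The functions $\phi_{lm}$ do not depend on $\nu$.

By (F3), there is $\Phi\in H(x_\nu+\Omega)$ such that $E(\zeta)=e^{(\Phi-\varphi)(x_\nu+\zeta)}$ satisfies $C^{-1}\le|E|\le C$ on $\Omega$. Define
$$
 f(x_\nu+\zeta)=-|E(\zeta)|^{-2}\sum_{l,m}A_{lm}E(x_m)\overline{E(x_l)}\,\phi_{lm}(\zeta)\qquad(\zeta\in U),
$$
and $f=0$ elsewhere. Then $\|f\|_{L^\infty}$ is bounded independently of $\nu$, and $\|f\|_{L^q}\le C\|f\|_{L^t}\le C\eta'$. For entire $g$ and $h$, apply \eqref{runge} to $\tilde g=(ge^{-\Phi})(x_\nu+\cdot)$ and $\tilde h=(he^{-\Phi})(x_\nu+\cdot)$. Writing $|g|_\nu=\sup_{x_\nu+\Omega}|g|e^{-\varphi}$, we get
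\begin{equation}\label{form}
 \Big|\int fg\bar he^{-2\varphi}dv+\sum_{l,m}A_{lm}(Vg)_{\nu+m}\overline{(Vh)_{\nu+l}}\Big|\le C\eta'|g|_\nu|h|_\nu .
\end{equation}
For $h=k_w$, this and \eqref{kernel} give
$$
 \big|P(fg)(w)+JA^{[\nu]}Vg(w)\big|e^{-\varphi(w)}\le C\eta'e^{-\theta|w-x_\nu|}|g|_\nu .
$$
Since also $\|fg\|_{q,\varphi}\le C\eta'|g|_\nu$, we conclude that $\|H_fg-JA^{[\nu]}Vg\|_{q,\varphi}\le C\eta'|g|_\nu$. Conjugating \eqref{form} and exchanging $g$ and $h$ gives the same estimate for $\bar f$ and $A^*$. It remains to take $\eta'$ small.
\end{proof}

\subsection{A sequence of matrices}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $U^\pm$ be the balls of radius $1$ centered at $(\pm\im(r+1),0,\dots,0)$. For each $j$, apply Lemma~\ref{block} to $A_j$ and to both balls, with a common $R$, with $\eta=2^{-j}$, and with $t=\max\{q,1-2^{-j}\}$. Let $C_j$ be the larger of the two constants $C_*$.

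If $q<p$, then $s<\infty$, and we choose integers $N_j$ with $N_j^{-1/s}C_j\to0$. If $p\le q$, put $N_j=1$. Form a new sequence $B_1,B_2,\dots$ by listing $N_j$ copies of $N_j^{-1/s}A_j$ for $j=1,2,\dots$. This does not change the $\ell^s$ norm of the sequence of operator norms, for the matrices or for their adjoints. When $B_i$ comes from $A_j$, put
$$
 \eta_i=N_j^{-1/s}2^{-j},\qquad C_i'=N_j^{-1/s}C_j,
$$
and let $R_i$ be the radius used for $A_j$. Then $(\eta_i)\in\ell^s$ and $\eta_i\to0$.

Choose $\nu_i$ increasing so fast that the balls $B(x_{\nu_i},R_i+1)$ are disjoint and
\begin{equation}\label{far}
 \Big(C_i'+\sum_{l,m}|(B_i)_{lm}|\Big)e^{-\theta(|x_{\nu_i}|-R_i)}\le2^{-i}.
\end{equation}
Let $f_i^\pm$ be $N_j^{-1/s}$ times the function given by Lemma~\ref{block} for $A_j$, $U^\pm$ and $\nu_i$. Set
$$
 f^\pm=\sum_if_i^\pm,\qquad \mathbf B=\sum_iB_i^{[\nu_i]}.
$$
The matrix $\mathbf B$ is block diagonal. The functions $f^\pm$ are continuous and have the required supports. For each sign, the $f_i^\pm$ are supported in disjoint unit balls and $\|f_i^\pm\|_{L^\infty}\le C_i'$. For fixed $t<1$ we have $\|f_i^\pm\|_{L^t}\le C\eta_i$ for all large $i$. Since $G_{t,1}\le M_{t,1}$, this proves (i).

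Each $g\in\Gamma$ satisfies $|g(z)|e^{-\varphi(z)}\le C_ge^{-\theta|z|}$. So \eqref{far} shows that $f^\pm\in\cS$, that $\mathbf BVg\in\ell^q$, and that $H_{f^\pm}g=\sum_iH_{f_i^\pm}g$ pointwise. Put $m_i(g)=\sup_{B(x_{\nu_i},R_i)}|g|e^{-\varphi}$. Lemma~\ref{block} and \eqref{submean} give
$$
 \|H_{f^\pm}g-J\mathbf BVg\|_{q,\varphi}\le\|(\eta_im_i(g))_i\|_{\ell^q},\qquad \|(m_i(g))_i\|_{\ell^p}\le C\|g\|_{p,\varphi}.
$$
The tails of $(\eta_i)$ tend to zero in $\ell^s$. As in Step~4 of Section~\ref{s1}, it follows that $H_{f^\pm}-J\mathbf BV$ is compact. This proves (iv). In the same way $H_{\overline{f^\pm}}-J\mathbf B^*V$ is compact.

By H\"older's inequality and its converse, the norm of a block diagonal matrix from $\ell^p$ to $\ell^q$ is the $\ell^s$ norm of the norms of its blocks. For (ii) it therefore suffices to show that $J\mathbf BV$ is bounded if and only if $\mathbf B$ is. One direction is clear. Suppose that $J\mathbf BV$ is bounded, with norm $\varkappa$. For finitely supported $\lambda$ we have $J\lambda\in\Gamma$ and $\mathbf BVJ\lambda\in\ell^q$. Since $VJ$ is invertible on $\ell^q$,
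$$
 \|\mathbf BVJ\lambda\|_{\ell^q}\le C\|VJ\mathbf BVJ\lambda\|_{\ell^q}\le C\varkappa\|\lambda\|_{\ell^p}.
$$
Given $y\in\ell^p$, let $\lambda$ run through the truncations of $(VJ)^{-1}y$. Each row of $\mathbf B$ has finitely many nonzero entries, so $\mathbf BVJ\lambda\to\mathbf By$ coordinatewise. Fatou's lemma gives $\|\mathbf By\|_{\ell^q}\le C\varkappa\|y\|_{\ell^p}$. This proves (ii), and the same argument for $\mathbf B^*$ proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nonlocal}]
Let $A_j$ be the $1\times1$ matrix $(j)$. Then $f^+$ lies in $\IDA^{s,t}$ for all $t<1$, and $H_{f^+}$ is unbounded. On each ball of radius $r$, the function $f^+$ coincides with $f^+-f^-$ or with $0$. Both of these symbols have compact Hankel operators. Any condition of the stated form that they satisfy is thus satisfied by $f^+$ as well.
\end{proof}

\section{Proof of Theorem~\ref{main4}}\label{s4}
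Once Theorem~\ref{general} is available, part (a) follows by the arguments of \cite[Section~5]{HV}.

\begin{proof}[Proof of the case $p\le q$]
If $H_f$ is compact, then $f\in\VDA^q$ by Theorem~\ref{general}(d). Now let $f\in L^\infty\cap\VDA^q$. Decompose $f$ by Lemma~\ref{decomp} with $t=q$ and $r\ge25$. Then $|f_1|+r|\nabla f_1|\le C\|f\|_{L^\infty}$, and $M_{q,1}(f_2)$ vanishes at infinity by Lemma~\ref{radius}. Since $f_2$ is bounded, $M_{q^*,1}(f_2)$ also vanishes at infinity. Comparing $f$ on $B(z,1)$ with the constant $f_1(z)$, we get
$$
 \limsup_{z\to\infty}\big(G_{q^*,1}(f)(z)+G_{q^*,1}(\bar f)(z)\big)\le C\|f\|_{L^\infty}/r .
$$
Let $r\to\infty$. By Theorem~\ref{general}(c), both $H_f$ and $H_{\bar f}$ are compact. The roles of $f$ and $\bar f$ can be exchanged.
\end{proof}

\begin{proof}[Proof of the case $1\le q<p$]
Here $1\le q<s<\infty$. If $f\in L^\infty$ and $H_f$ is compact, then $f\in\IDA^{s,q}$. Lemma~\ref{decomp} with $t=q$ and $r=1$ gives a bounded smooth $f_1$ such that $|\db f_1|$ and $M_{q,\kappa}(f_2)$ lie in $L^s$. By \cite[Lemma~5.1]{HV}, every bounded $u\in C^2(\Cn)$ satisfies
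$$\|\partial u/\partial z_j\|_{L^s}\le C\|\partial u/\partial\bar z_j\|_{L^s}\qquad(1<s<\infty).$$
Hence $|\nabla f_1|\in L^s$, and $M_{q,\kappa}(|\nabla f_1|)\in L^s$ because $s\ge q$. By Poincar\'e's inequality,
$$
 G_{q,\kappa}(\bar f)\le CM_{q,\kappa}(|\nabla f_1|)+M_{q,\kappa}(f_2)\in L^s.
$$
Lemma~\ref{radius} and Theorem~\ref{main1}(b) show that $H_{\bar f}$ is compact.
\end{proof}

\begin{proof}[Proof of the case $q<\min\{p,1\}$]
Let $A_j$ be the $2^j\times2^j$ matrix whose first row has all entries equal to $2^{-j/q}$ and whose other rows are zero. Then
$$
 \|A_j\|_{\ell^p\to\ell^q}\le2^{j(1-1/q)},\qquad\|A_j^*\|_{\ell^p\to\ell^q}=1.
$$
Since $q<1$ and $s<\infty$, the first sequence belongs to $\ell^s$ and the second does not. The symbol $f=f^+$ of Theorem~\ref{main3} is continuous and vanishes at infinity. The operator $H_{\bar f}$ is unbounded, while $H_f$ is bounded and hence compact by Lemma~\ref{tight}.
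\end{proof}

\section{Further remarks}\label{remarks}
Condition \eqref{levi} cannot be reduced to the convex case by subtracting a pluriharmonic function. For small $\eta>0$, the weight
$$
 \varphi(z)=|z|^2+\eta\RE(z_1^2)\log(1+|z_1|^2)
$$
satisfies \eqref{levi}, because $\RE(z_1^2)\log(1+|z_1|^2)$ has bounded Laplacian. Suppose that, for some entire $F$, the function $\varphi-\RE F$ were at bounded distance from a function with bounded real Hessian. Then $\RE F=O(|z|^2\log|z|)$ at infinity, so $F$ would be a polynomial of degree at most two. This would give $\varphi=O(|z|^2)$, which is false.

In Theorem~\ref{general}, the space $L^1(\varphi)$ in the definition of $\cS$ may be replaced by $L^m(\varphi)$ for any $1\le m<\infty$. In Step~3 one replaces $\rho^{2n}$ and $\ell^1$ by $\rho^{2n/m}$ and $\ell^m$, and the rest of the proof is unchanged.

Theorems~\ref{main1}(b) and~\ref{main2} characterize boundedness and compactness for all exponents outside the range $q<1\le p$. In that range both conjectures fail, and boundedness is equivalent to compactness by Lemma~\ref{tight}. However, our only exact criterion there is the one in Theorem~\ref{main1}(c), which involves the norm of a Toeplitz operator. By Theorem~\ref{main3}, any more explicit criterion would also have to decide, for an arbitrary sequence of finite matrices, whether their norms from $\ell^p$ to $\ell^q$ form a sequence in $\ell^s$.

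\end{document}
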